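\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Cset}{{\mathbb C}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Pol}{{\mathcal O}}
\newcommand{\go}{{G^{\circ}}}
\newcommand{\gw}{{G^{\rm w}}}
\newcommand{\ad}{\triangleleft}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SO}{SO}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

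\begin{document}

\title[Finite index subgroups and connected components]{Finite index subgroups and connected components of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact quantum group of Lie type has finitely many connected components, understood as minimal central projections of its Hopf $^*$-algebra, and that the component of the counit is a quantum subgroup of finite index. No commutativity or normality of the torsion subcategory is assumed. For connectedness in the sense of Wang, we show that the almost connectedness theorem of Cirio, D'Andrea, Pinzari and Rossi is false as stated, and we determine exactly when its conclusion holds. An identity component of finite index is always normal, and the torsion degree never exceeds $\omega$. The main tool is that a connected commutative Q-system in a unitary braided category generates a finite subcategory.
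\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The compact quantum groups of S.~L.~Woronowicz \cite{W} include both compact groups and duals of discrete groups. S.~Wang \cite{Wang} called such a quantum group connected if it has no non-trivial finite quotient. It is then natural to ask which quantum groups share with compact Lie groups the property of having finitely many components.

This problem was taken up by L.~S.~Cirio, A.~D'Andrea, C.~Pinzari and S.~Rossi \cite{CDPR}. They defined the identity component $\go$ as the largest connected quantum subgroup of $G$, and the Lie property as the ascending chain condition on tensor subcategories of $\Rep(G)$. Their main theorem \cite[Theorem 6.17]{CDPR} asserts that if $G$ is of Lie type and its torsion subcategory $\Rep(G)^t$ is commutative and normal, then $\go$ is normal and $\go\backslash G$ is finite. It is deduced from \cite[Theorem 5.25]{CDPR}, where the same conclusion is drawn whenever $\Rep(G)^t$ is tensorial, finite and normal. (We use the numbering of the arXiv version.)

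Neither statement is correct. The hyperoctahedral quantum group $H_2^+$ satisfies all these hypotheses, but it is infinite and its identity component is trivial (Example \ref{main-ex}). A variant has a non-normal identity component (Example \ref{nonnormal-ex}). So one has either to weaken the notion of connectedness or to find a missing hypothesis. We do both.

Call $G$ \emph{weakly connected} if its Hopf $^*$-algebra $\Q_G$ has no central projection other than $0$ and $1$. For compact groups this is ordinary connectedness. We show that it is equivalent to the absence of proper quantum subgroups of finite index, and that it follows from Wang's condition (Corollary \ref{weak}). Our first main result, Theorem \ref{lie}, needs the Lie property alone. \emph{If $G$ is of Lie type, then $\Q_G$ has finitely many central projections, and $G$ has a largest weakly connected subgroup $\gw$, which has finite index.} Under the hypotheses of \cite{CDPR}, $\gw$ is normal and $\Rep(\gw\backslash G)=\Rep(G)^t$. In the Kac case the result also covers central projections of the reduced $C^*$-algebra. We do not know whether this last extension holds without the Kac assumption.

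Our second main result, Theorem \ref{criterion}, concerns Wang's notion and arbitrary $G$. \emph{If $\go$ has finite index, it is automatically normal. This happens if and only if $\Rep(G)^t$ is tensorial, finite and normal, and the torsion representations of the corresponding normal subgroup $G_1$ commute.} We also show that the torsion degree is always at most $\omega$ (Theorem \ref{omega}), which answers a question in the introduction of \cite{CDPR}.

Both main results rest on Theorem \ref{qsystem}: a connected commutative Q-system in a category with a unitary braiding generates a finite subcategory. Amenability of this subcategory is due to R.~Longo and J.~E.~Roberts \cite{LR} and to S.~Neshveyev and M.~Yamashita \cite{NY2}; see \cite{BDG} for the subfactor setting. What we add is a spectral gap, that is, property (T) in the sense of \cite{PV, NY2}. It comes from the projection onto local modules, familiar from \cite{KO}, and an inequality of Pimsner--Popa type \cite{PP}.

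Some further results are close to ours. Subgroups of finite index are instances of the open quantum subgroups of \cite{KKS}, which correspond to central \emph{group-like} projections. We treat arbitrary central projections. For group algebras, Theorem \ref{central} is the classical fact that central idempotents are supported on finite normal subgroups \cite{Passman}. The Dietzmann lemma of \cite{KLNY} shows that certain adjoint-stable families of finite-dimensional coideal subalgebras generate a finite-dimensional algebra. Theorem \ref{finite} gives finiteness of the generated \emph{Hopf} algebra. Conditions stronger than Wang's are studied in \cite{DPR, FFS}.

The paper is organized as follows. Section 2 fixes notation and states the results we quote. Section 3 deals with Q-systems. Section 4 applies them to subgroups of finite index and to central projections. Section 5 contains the main theorems, and Section 6 the examples.

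\section{Preliminaries}

\subsection{Compact quantum groups}
We write $\Q=\Q_G$ for the dense Hopf $^*$-algebra of $G$, with coproduct $\Delta(x)=x_1\otimes x_2$, counit $\varepsilon$, antipode $S$ and Haar state $h$. Its reduced completion is $C_r(G)$, and its inner product is $\langle a,b\rangle=h(a^*b)$. Tensor products of representations are written $uv$, arrow spaces $(u,v)$, and $\iota$ is the tensor unit.

We follow the conventions of \cite{NT}. An irreducible $u$ has an orthonormal basis $(\xi_i)$ and positive numbers $\rho_i$, with $\sum\rho_i=\sum\rho_i^{-1}=d(u)$, such that
\begin{equation}\label{orth}
h(u_{kl}u_{ij}^*)=\delta_{ki}\delta_{lj}\,\rho_j/d(u),\qquad h(u_{ij}^*a)=\rho_i^{-1}\rho_j^{-1}h(au_{ij}^*).
\end{equation}
The categorical partial trace over a right tensor factor $u$ is $T\mapsto\sum_j\rho_jT_{jj}$. The quantum group is of Kac type if all $\rho_i$ equal $1$. Then $h$ is a trace and $S^2=\id$.

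A quantum subgroup $K$ is given by a surjection of Hopf $^*$-algebras $\pi:\Q_G\to\Q_K$. It is determined by
$$\Q_{K\backslash G}=\{a\in\Q:\pi(a_1)\otimes a_2=1\otimes a\},$$
see \cite[Theorem 3.1]{CDPR}. It has \emph{finite index} if this space is finite-dimensional. It is \emph{normal} if this space is a Hopf subalgebra, equivalently if it equals the space $\Q_{G/K}$ of right invariant elements.

\subsection{Torsion}
Tensor subcategories are full and closed under conjugates, subobjects and direct sums. They are \emph{finite} if they have finitely many irreducibles, and \emph{normal} if they are of the form $\Rep(N\backslash G)$ with $N$ normal. A representation is \emph{torsion} if it generates a finite subcategory, and $G$ is connected if and only if all its torsion representations are trivial. Torsion representations restrict to torsion representations, so they are trivial on connected subgroups. If torsion representations commute up to equivalence, their finite direct sums are torsion \cite[Proposition 5.3]{CDPR}.

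As in \cite[Section 5.2]{CDPR}, define normal subgroups $G_\alpha$ and categories $\N_\alpha=\Rep(G_\alpha\backslash G)$, starting from $G_0=G$. The category $\N_{\alpha+1}$ is the smallest normal subcategory containing every irreducible whose restriction to $G_\alpha$ has a non-zero torsion subrepresentation. At limit ordinals one takes unions. The \emph{torsion degree} is the first $\alpha$ for which $G_\alpha$ is connected. Thus $\Rep(G)^t$ is tensorial, finite and normal exactly when it equals $\Rep(G_1\backslash G)$ and $G_1$ has finite index.

\subsection{Half-braidings}
Let $\C$ be a tensor $C^*$-category with conjugates, subobjects, direct sums and irreducible unit. Let $R_X,\overline R_X$ be standard solutions of the conjugate equations, and let $\Lambda_X$ be the operator of left multiplication by $X$ on $\ell^2(\Irr\C)$. We use two results from \cite{NY2}. The first goes back to \cite[Theorem 5.31]{LR}.

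\begin{thm}[{\cite[Theorem 3.5 and the remarks after it]{NY2}}]\label{amen}
If $\C$ is generated by objects admitting unitary half-braidings, then $\|\Lambda_X\|=d(X)$ for all $X$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.4 and Section 4]{NY2}}]\label{regular}
The ind-object $Z=\bigoplus_{s\in\Irr\C}s\otimes\overline s$ has a unitary half-braiding $\beta_X:X\otimes Z\to Z\otimes X$. On the Hilbert space $(\iota,Z)=\ell^2(\Irr\C)$,
$$\Lambda_X\xi=(1_Z\otimes\overline R_X^*)(\beta_X\otimes1_{\overline X})(1_X\otimes\xi\otimes1_{\overline X})\overline R_X.$$
\end{thm}

\section{Commutative Q-systems}

Assume that $\C$ has a unitary braiding $c$. A \emph{Q-system} is an algebra $A$ in $\C$, with product $m$ and unit $v$, such that
$$mm^*=1,\qquad m^*m=(m\otimes1)(1\otimes m^*)=(1\otimes m)(m^*\otimes1).$$
It is \emph{connected} if $\dim(\iota,A)=1$, and \emph{commutative} if $mc_{A,A}=m$. For connected $A$, the arrow $r=m^*v$ is a standard solution of the conjugate equations \cite[Section 2]{NY3}. Hence $v^*v=r^*r=d(A)$.

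\begin{prop}\label{gap}
Let $A$ be a connected commutative Q-system and $d=d(A)$. The spectrum of $\Lambda_A$ is contained in $[0,d-1]\cup\{d\}$.
\end{prop}

\begin{proof}
Take $Z$ as in Theorem \ref{regular}, and extend $c$ to ind-objects. This embeds $\C$ in the unitary Drinfeld centre of its ind-completion. There, the unitary
$$M=\beta_Ac_{Z,A}\in(Z\otimes A,Z\otimes A)$$
is the double braiding. We omit $1_Z$ from the notation. On $Z\otimes A^{\otimes k}$, write $M_1$ for $M$ tensored on the right with the identity, and $\sigma_i$ for the braiding of the $i$-th and $(i+1)$-th copies of $A$. Set
$$T=d^{-1}r^*M_1r\in(Z,Z),\qquad P=mM_1m^*\in(Z\otimes A,Z\otimes A).$$
Since $c_{Z,A}(\xi\otimes1)=1\otimes\xi$ for $\xi\in(\iota,Z)$, Theorem \ref{regular} shows that $T$ acts on $(\iota,Z)$ as $d^{-1}\Lambda_A$. Moreover, $T$ is an arrow of the centre. Hence $T\otimes1$ commutes with $M$, and so with $P$.

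We claim that $P$ is a projection. By the hexagon identities and naturality, the double braiding of $Z$ with $A\otimes A$ is $M_1\sigma_1M_1\sigma_1^{-1}$. Naturality with respect to $m$, together with $m\sigma_1=m$, gives
\begin{equation}\label{mono}
mM_1\sigma_1M_1=Mm.
\end{equation}
Put $\mu=m(m\otimes1)$. From $m^*=(1\otimes m)(r\otimes1)$ we get $P=\mu M_1(r\otimes1)$. In particular $Pm=m(P\otimes1)$. Now $r\otimes1=\sigma_2\sigma_1(1\otimes r)$, the operator $\sigma_2$ commutes with $M_1$, and $\mu\sigma_2=\mu$. Using \eqref{mono},
$$PM=\mu M_1\sigma_1M_1(1\otimes r)=mM_1(m\otimes1)(1\otimes r)=mM_1m^*=P.$$
Therefore
$$P^2=PmM_1m^*=m(PM\otimes1)m^*=m(P\otimes1)m^*=Pmm^*=P.$$
As $\|P\|\leq1$, the claim follows.

We have $v^*Pv=dT$, so $0\leq T\leq1$. With $s=(1-P)v$ we have $1-P=m(s\otimes1)$. Thus
$$1-P=(s^*\otimes1)m^*m(s\otimes1)\leq s^*s\otimes1=d(1-T)\otimes1.$$
Let $E$ be the spectral projection of $T$ for $[1-\eta,1]$, where $\eta<1/d$. Then $(1-P)(E\otimes1)$ is a projection of norm at most $d\eta<1$, so it vanishes. Compressing by $v$ gives $(1-T)E=0$. Hence the spectrum of $T$ does not meet $(1-1/d,1)$.
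\end{proof}

\begin{thm}\label{qsystem}
A connected commutative Q-system in a tensor $C^*$-category with conjugates and a unitary braiding generates a finite subcategory.
\end{thm}

\begin{proof}
We may assume that $A$ generates $\C$. By Theorem \ref{amen} and Proposition \ref{gap}, $d$ is an isolated point of the spectrum of $\Lambda_A$. So there is an eigenvector $\eta\in\ell^2(\Irr\C)$ for $d$. The multiplicities $n_{yz}=\dim(z,A\otimes y)$ are symmetric, and
$$0=\langle\eta,(d-\Lambda_A)\eta\rangle=\frac12\sum_{y,z}n_{yz}\,d(y)d(z)\Big|\frac{\eta_y}{d(y)}-\frac{\eta_z}{d(z)}\Big|^2.$$
The fusion graph of $A$ is connected, so $\eta_y$ is proportional to $d(y)$. Since $d(y)\geq1$, the set $\Irr\C$ is finite.
\end{proof}

\section{Quantum subgroups of finite index}

\subsection{Invariant coideals}
The adjoint action of $\Q$ on itself is $a\ad x=S(x_1)ax_2$. It satisfies
\begin{equation}\label{bc}
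ax=x_1(a\ad x_2).
\end{equation}
An \emph{invariant coideal} is a subspace $V\subset\Q$ with $\Delta(V)\subset V\otimes\Q$ and $V\ad\Q\subset V$. For example, $\Q_{K\backslash G}$ is an invariant coideal for every quantum subgroup $K$.

A finite-dimensional invariant coideal is a unitary representation of $G$ and a Yetter--Drinfeld module. It therefore has the half-braiding
$$c_u:V\otimes H_u\to H_u\otimes V,\qquad c_u(a\otimes\xi_j)=\sum_i\xi_i\otimes(a\ad u_{ij}).$$

\begin{lemma}\label{unitary}
For a finite-dimensional invariant coideal, every $c_u$ is unitary.
\end{lemma}

\begin{proof}
Let $u$ be irreducible. The matrix $(a\ad u_{ij})$ is $u^*(1\otimes a)u$. Hence, by \eqref{orth},
$$\sum_j\rho_j\langle c_u(a\otimes\xi_j),c_u(b\otimes\xi_j)\rangle=\sum_{i,j}\rho_jh(u_{ij}^*a^*bu_{ij})=d(u)h(a^*b).$$
So $X=c_u^*c_u$ has categorical trace $d(u)d(V)$. The half-braiding identity gives
$$c_u^{-1}=(\overline R_u^*\otimes1\otimes1)(1\otimes c_{\overline u}\otimes1)(1\otimes1\otimes R_u).$$
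Frobenius isomorphisms preserve the norm $\Tr(T^*T)^{1/2}$. Thus $\Tr(X^{-1})=\Tr(c_{\overline u}^*c_{\overline u})=d(u)d(V)$. The positive operator $X+X^{-1}-2$ has trace zero, so $X=1$.
\end{proof}

Let $\B(G)$ be the set of finite-dimensional invariant coideals that are unital $^*$-subalgebras of $\Q$. The next lemma is a special case of the description of coideals of quotient type, see \cite{NY1}. We include a proof because we need the projection $p_B$.

\begin{lemma}\label{subgroups}
The map $K\mapsto\Q_{K\backslash G}$ is a bijection from quantum subgroups of finite index onto $\B(G)$. If $B=\Q_{K\backslash G}$ and $p_B\in B$ is the support projection of $\varepsilon\res_B$, then $p_B$ is central in $\Q$ and $\Q_K=\Q p_B$.
\end{lemma}

\begin{proof}
Let $B\in\B(G)$ and $p=p_B$, so that $bp=\varepsilon(b)p$ for $b\in B$. By \eqref{bc}, $bxp=\varepsilon(b)xp$ for $x\in\Q$. Hence $pxp=xp$ for all $x$, and $p$ is central. The $^*$-ideal $\Q(1-p)$ is generated by $B\cap\ker\varepsilon$, so it is a coideal. It defines a quantum subgroup $K$ with $\Q_K=\Q p$ and $B\subset\Q_{K\backslash G}$.

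On $\Q_{K\backslash G}$ we have $\varepsilon=h(p\,\cdot)/h(p)$. So $\varepsilon$ vanishes on the orthogonal complement of $B$ in $\Q_{K\backslash G}$. This complement is a right coideal, hence it is zero. Finally, a subgroup is determined by its quotient space.
\end{proof}

\begin{thm}\label{finite}
Let $B\in\B(G)$.
\begin{itemize}
\item[{\rm a)}] $B$ is a torsion representation of $G$. In particular, it lies in a finite-dimensional Hopf $^*$-subalgebra of $\Q$.
\item[{\rm b)}] The functionals $x\mapsto\omega(b\ad x)$, for $b\in B$ and $\omega\in B^*$, generate a finite-dimensional algebra under convolution.
\end{itemize}
\end{thm}

\begin{proof}
Let $\Y$ be the category of finite-dimensional unitary Yetter--Drinfeld modules, that is, the unitary Drinfeld centre of $\Rep(G)$. It has conjugates and a unitary braiding, and $B\in\Y$ by Lemma \ref{unitary}.

The product $m$ of $B$ is an arrow of $\Y$, and it is commutative by \eqref{bc}. The adjoint of a left (right) multiplication on $B$ is again a left (right) multiplication. So $m^*$ is a bimodule map, which gives the Frobenius identities. The equivariant bimodule map $mm^*$ is a scalar, because the only $G$-fixed vectors of $B$ are the scalars. After rescaling, $B$ is therefore a connected commutative Q-system.

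By Theorem \ref{qsystem}, the subcategory of $\Y$ generated by $B$ is finite. Forgetting the module structure gives a). Products of the functionals in b) are matrix coefficients of the modules $B^{\otimes k}$. These are direct sums of modules from a fixed finite list, which gives b).
\end{proof}

\subsection{Central projections}
Let $\Q_0$ be the Hopf $^*$-subalgebra generated by all finite-dimensional invariant coideals, and let $C_0$ be its closure in $C_r(G)$. By Lemma \ref{unitary} and Theorem \ref{amen}, every representation $u$ with coefficients in $\Q_0$ satisfies
$$d(u)=\|\Lambda_u\|\leq\dim u\leq d(u).$$
So $\Q_0$ is of Kac type, and it is coamenable by the Kesten criterion \cite[Section 2.7]{NT}. In particular, $\varepsilon$ extends to $C_0$, and $C_0$ is nuclear \cite{BT}.

If $e\in C_r(G)$ is central, then $\Delta(e)$ commutes with $\Delta(\Q)$. Writing $x\otimes1=\Delta(x_1)(1\otimes S(x_2))$, we obtain
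\begin{equation}\label{move}
(S(x_1)\otimes1)\Delta(e)(x_2\otimes1)=(1\otimes x_1)\Delta(e)(1\otimes S(x_2)),\qquad x\in\Q.
\end{equation}
Hence, for central $e\in\Q$, the right coideal $V(e)=\{(\id\otimes\omega)\Delta(e):\omega\in\Q^*\}$ is invariant. It is finite-dimensional and contains $e$, so $e\in\Q_0$.

\begin{lemma}\label{kac}
If $G$ is of Kac type, the centre of $C_r(G)$ is contained in $C_0$.
\end{lemma}

\begin{proof}
Let $e$ be central. The map $\Phi(b)=(\id\otimes h)(\Delta(e)(1\otimes b))$ extends to a Hilbert--Schmidt operator on $L^2(G)$, and $e$ lies in the closure of its range. By \eqref{move} and invariance of $h$,
$$\Phi(b)\ad x=\Phi(S(x_2)bx_1),\qquad\Delta(\Phi(b))=\Phi(b_2)\otimes S(b_1)\qquad(b,x\in\Q).$$
In the Kac case, the two actions of $\Q$ in the first formula are $^*$-preserving on $L^2(G)$, and the two coactions in the second are unitary. So the compact operator $\Phi\Phi^*$ commutes with $\ad$ and with the right regular representation. Its eigenspaces for non-zero eigenvalues are then finite-dimensional invariant coideals. Thus $e$ lies in the $L^2$-closure of $\Q_0$. It is therefore fixed by the $h$-preserving conditional expectation onto $C_0$.
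\end{proof}

\begin{thm}\label{central}
Every central projection of $\Q_G$ belongs to some $B\in\B(G)$. If $G$ is of Kac type, the same holds for every central projection of $C_r(G)$.
\end{thm}

\begin{proof}
In both cases the projection $e$ lies in $C_0$. Set
$$D=(e\otimes1)(1-\Delta(e))\in C_0\otimes C_0,\qquad f=(h\otimes\id)(D)\geq0.$$
The projection $D$ commutes with $\Delta(C_0)$. So $u_{12}^*D_{23}u_{12}=u_{13}D_{23}u_{13}^*$ for every representation $u$ with coefficients in $\Q_0$. Apply $h$ to the second leg. As $\Q_0$ is of Kac type, this gives $1\otimes f=u(1\otimes f)u^*$. Hence $f$ is central in $C_0$. Also $\varepsilon(f)=h(e(1-e))=0$.

Let $J$ be the closed ideal of $C_0$ generated by $f$. Since $h$ is faithful, $D$ vanishes in $C_0\otimes C_0/J$. By nuclearity, $D\in C_0\otimes J$. So there is a continuous function $g$, vanishing on an interval $[0,\eta]$ with $\eta>0$, such that $\|D-D(1\otimes g(f))\|<1$. Let $q$ be the spectral projection of $f$ for $[0,\eta]$. Then $D(1\otimes q)$ is a projection of norm less than $1$. Thus $D(1\otimes q)=0$ and $fq=0$. It follows that $0$ is isolated in the spectrum of $f$, that $q$ is a central projection of $C_0$, and that $\varepsilon(q)=1$.

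We now have $\Delta(e)(1\otimes q)\geq e\otimes q$. Both sides have the same image under $h\otimes\id$, so they are equal. Let $W\subset\Q_0$ be the left coideal of the elements $(h(x\,\cdot)\otimes\id)\Delta(e)$, $x\in\Q_0$. Let $B'$ be the unital algebra generated by $W$, which is also a left coideal. Then $bq=\varepsilon(b)q$ for $b\in W$, and hence for $b\in B'$. Therefore
$$|\varepsilon(b)|=|h(qb)|/h(q)\leq h(q)^{-1/2}\|b\|_2,\qquad b\in B'.$$
A finite-dimensional left coideal of $\Q_0$ has an orthonormal basis consisting of full columns $(\dim u)^{1/2}u_{ij}$ of irreducibles. So the squared norm of $\varepsilon$ on it equals its dimension. We conclude that $\dim B'\leq1/h(q)$. In particular $e$ has finitely many non-zero Fourier coefficients, so $e\in\Q_0$ and $e\in B'$.

Now $S(e)$ is also a central projection of $\Q$. Applying the above to it and then applying $S$, we see that $e=S^2(e)$ lies in a finite-dimensional \emph{right} coideal subalgebra. Hence the unital algebra generated by the self-adjoint invariant coideal $V(e)$ is finite-dimensional. It belongs to $\B(G)$ and contains $e$.
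\end{proof}

\begin{defn}
A compact quantum group $G$ is \emph{weakly connected} if $0$ and $1$ are the only central projections of $\Q_G$.
\end{defn}

\begin{cor}\label{weak}
A compact quantum group is weakly connected if and only if it has no proper quantum subgroup of finite index. Connected quantum groups are weakly connected.
\end{cor}

\begin{proof}
By Lemma \ref{subgroups} and Theorem \ref{central}, both conditions in the first statement say that $\B(G)=\{\Cset1\}$. The second statement follows from Theorem \ref{finite}a.
\end{proof}

\section{Finiteness and normality of the identity component}

\subsection{Quantum groups of Lie type}

\begin{thm}\label{lie}
Assume that $G$ is of Lie type, or that it has finitely many inequivalent irreducible torsion representations.
\begin{itemize}
\item[{\rm a)}] $\Q_G$ has finitely many central projections. If $G$ is of Kac type, so does $C_r(G)$.
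\item[{\rm b)}] $G$ has a unique weakly connected quantum subgroup of finite index, $\gw$. Its algebra is $\Q_Gp$, where $p$ is the minimal central projection with $\varepsilon(p)=1$.
\item[{\rm c)}] $\gw$ is contained in every subgroup of finite index. It contains every weakly connected subgroup, and in particular $\go$.
\item[{\rm d)}] If $\Rep(G)^t$ is tensorial, finite and normal, then $\gw=G_1$. So $\gw$ is normal and $\Rep(\gw\backslash G)=\Rep(G)^t$.
\end{itemize}
\end{thm}

\begin{proof}
If $B,B'\in\B(G)$, then $BB'=B'B$ by \eqref{bc}. So $BB'\in\B(G)$, and $\B(G)$ is directed. By Theorem \ref{finite}a, each member generates a finite tensor subcategory of $\Rep(G)$. Under either hypothesis this directed family of subcategories has a largest element. The dimensions of the members of $\B(G)$ are therefore bounded, and $\B(G)$ has a largest element $B$. By Theorem \ref{central}, $B$ contains all the central projections considered in a). This proves a).

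Let $\gw$ be the subgroup corresponding to $B$, and let $p=p_B$. It is the smallest subgroup of finite index. A central projection of $\Q p$ is central in $\Q$, so it lies in $Bp=\Cset p$. Hence $\gw$ is weakly connected.

Let $\pi:\Q\to\Q_K$ define a weakly connected subgroup. Then $\pi(p)$ is a central projection with counit $1$, so $\pi(p)=1$ and $K\subset\gw$. This proves c), and with it the uniqueness in b).

In case d), $\Q_{G_1\backslash G}$ belongs to $\B(G)$. It contains $B$ by Theorem \ref{finite}a, so the two are equal.
\end{proof}

The subgroup $\gw$ need not be normal in general, see Example \ref{twist-ex}.

\subsection{Normality of $\go$ and finiteness of $\go\backslash G$}
In this subsection $N$ is a normal quantum subgroup of finite index, given by $\pi:\Q\to\Q_N$. We put $L=\Q_{N\backslash G}=\Q_{G/N}$.

\begin{lemma}\label{fibres}
An irreducible representation of $N$ occurs in the restriction of only finitely many irreducibles of $G$. If $u\in\Rep(G)$ and $u\res_N$ is torsion, then $u$ is torsion.
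\end{lemma}

\begin{proof}
Let $u$ and $v$ be irreducibles whose restrictions have a common constituent. Then $\overline uv$ contains one of the finitely many irreducibles $w$ of $N\backslash G$, so $v$ is contained in $uw$. This proves the first statement, which implies the second.
\end{proof}

\begin{prop}\label{clifford}
Assume that every torsion representation of $G$ is trivial on $N$, and that finite direct sums of torsion representations of $N$ are torsion. Then $N$ is connected.
\end{prop}

\begin{proof}
By the hypotheses and Lemma \ref{fibres}, a representation of $G$ whose irreducible $N$-constituents are all torsion is trivial on $N$.

We shall use the following observation. Let $u$ be an irreducible of $G$. Let $t,s\subset u\res_N$ be irreducible subrepresentations, with orthonormal bases $(\xi_a)$ and $(\eta_j)$. The non-zero matrix $y=(u_{\xi_a,\eta_j})$ transforms by $t$ under left translation by $N$, and by $s$ under right translation. The entries of $y^*y$ are left invariant. So they lie in $L$ and are also right invariant. Since $s$ is irreducible,
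\begin{equation}\label{block}
y^*y=1\otimes z,\qquad z\in L,\quad z=z^*\neq0.
\end{equation}
Let $\Sc$ be the tensor subcategory of representations of $G$ whose coefficients commute with $L$.

\smallskip
\emph{Step 1. No non-trivial irreducible torsion representation of $N$ occurs in the restriction of an object of $\Sc$.}

Suppose that $u\in\Sc$ and that $t$ is torsion. Then $z$ commutes with the entries of $y$. Hence the block $y^{(k)}$ of $u^k$ between $t^k$ and $s^k$ satisfies $y^{(k)*}y^{(k)}=1\otimes z^k$, and $z^k\neq0$. So $y^{(k)}$ does not vanish on any irreducible $s'\subset s^k$. Decomposing $u^k$, we find an irreducible of $G$ whose restriction contains both $s'$ and a constituent of $t^k$.

By Lemma \ref{fibres}, only finitely many $s'$ arise as $k$ varies. The coefficients of $s$ thus generate a finite-dimensional sub-bialgebra of $\Q_N$, and such a sub-bialgebra is a Hopf subalgebra. So $s$ is torsion. Since $s$ was arbitrary, $u$ is trivial on $N$.

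\smallskip
\emph{Step 2. The irreducible torsion representations of $N$ are one-dimensional and finite in number.}

Let $\E$ be the finite-dimensional algebra of Theorem \ref{finite}b, for $B=L$. It acts on the space of every $u\in\Rep(G)$. Its image $\E_u$ is the $^*$-algebra generated by the slices of the matrices $u^*(1\otimes a)u$, $a\in L$. The entries of these matrices lie in $L$, so they are right invariant. This means that $\E_u$ commutes with $u\res_N$. Writing $H_u=\bigoplus_tH_t\otimes W_t$, with $t\in\Irr(N)$, the algebra $\E$ therefore acts semisimply on each multiplicity space $W_t$.

Realize $u\overline u$ on the operators on $H_u$, by $X\mapsto u(X\otimes1)u^*$. Suppose that $X$ commutes with $\E_u$. Then the entries of $u(X\otimes1)u^*$ commute with $L$, and they span a left coideal. For $w$ in this coideal, $\Delta(w)$ commutes with $1\otimes L$ and with $\Delta(L)$. Since $a\otimes1=\Delta(a_1)(1\otimes S(a_2))$, it commutes with $L\otimes1$. So the subrepresentation of $u\overline u$ generated by $X$ belongs to $\Sc$.

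Now let $t$ and $t'$ be torsion, and let $X_0:W_{t'}\to W_t$ be a non-zero $\E$-module map. The operators $Y\otimes X_0$, with $Y:H_{t'}\to H_t$, commute with $\E_u$. They form a representation of $N$ equivalent to $t\overline{t'}$, which is torsion by hypothesis. By Step 1, $t\overline{t'}$ is a multiple of the trivial representation. Thus $t=t'$ and $\dim t=1$.

Taking $X_0=1$ shows that every irreducible torsion representation is one-dimensional. Any finite set of them occurs in some $u\res_N$, and their multiplicity spaces are disjoint $\E$-modules. So their number is at most $\dim\E$.

\smallskip
\emph{Step 3. If $u$ is irreducible and $u\res_N$ has a one-dimensional constituent $t$, then every constituent $s$ is one-dimensional.}

Here $y=(y_j)$ is a row. Choose the basis of $s$ as in \eqref{orth}, and suppose that $\dim s>1$. The element $y_1y_2^*$ is left invariant, hence right invariant. Averaging over $N$ gives
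$$y_1y_2^*=\sum_{k,l}y_ky_l^*\,h_N(s_{k1}s_{l2}^*)=0.$$
By \eqref{block}, $z^2=y_1^*(y_1y_2^*)y_2=0$, a contradiction.

\smallskip
To conclude, let $\Gamma$ be the group of one-dimensional representations of $N$, and let $\Theta$ be its set of elements of finite order. By hypothesis and Step 2, $\Theta$ is a finite normal subgroup, and it contains all irreducible torsion representations of $N$. Let $G'$ be the quotient of $G$ whose representations are those that restrict to sums of elements of $\Gamma$. By Step 3, $\pi(\Q_{G'})=\Cset\Gamma$. So the dual $K$ of $\Gamma/\Theta$ is a quantum subgroup of $G'$.

An irreducible of $G'$ has non-zero $K$-fixed vectors exactly when its restriction to $N$ contains an element of $\Theta$. By Lemma \ref{fibres}, $K$ has finite index in $G'$. By Theorem \ref{finite}a, all these irreducibles are torsion, and hence trivial on $N$. So $\Theta$ is trivial.
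\end{proof}

\begin{thm}\label{criterion}
For any compact quantum group $G$ the following are equivalent.
\begin{itemize}
\item[{\rm a)}] $G$ has a connected quantum subgroup of finite index.
\item[{\rm b)}] $\go$ is normal and $\go\backslash G$ is finite.
\item[{\rm c)}] $\Rep(G)^t$ is tensorial, finite and normal, and the torsion representations of $G_1$ commute up to equivalence.
\item[{\rm d)}] $\Rep(G)^t$ is tensorial, finite and normal, and finite direct sums of torsion representations of $G_1$ are torsion.
\end{itemize}
In this case $\go=\gw=G_1$, and $\go$ is the only subgroup as in {\rm a)}.
\end{thm}

\begin{proof}
a)$\Rightarrow$b). Let $K$ be connected of finite index, and let $B=\Q_{K\backslash G}$. By Theorem \ref{finite}a, $B$ lies in a finite-dimensional Hopf $^*$-subalgebra $L'$. The restriction map to any connected subgroup agrees with $\varepsilon$ on $L'$. For $K$ this gives $L'\subset B$. So $B=L'$, and $K$ is normal. For $\go$ it shows that $p_B$ restricts to $1$. So $\go\subset K$, and therefore $\go=K$.

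b)$\Rightarrow$c). Torsion representations are trivial on $\go$, and representations of $\go\backslash G$ are torsion. So $\Rep(G)^t=\Rep(\go\backslash G)$ and $G_1=\go$. This group has only trivial torsion representations.

c)$\Rightarrow$d) was recalled in Section 2.2, and d)$\Rightarrow$a) is Proposition \ref{clifford} with $N=G_1$. The equality $G_1=\gw$ is Theorem \ref{lie}d.
\end{proof}

\begin{cor}
Let $G$ be of Lie type, and let $\Rep(G)^t$ be commutative and normal. Then $G_1$ is a weakly connected normal subgroup of finite index. It coincides with $\go$ if and only if its torsion representations commute. Otherwise $\go$ has infinite index.
\end{cor}

\begin{proof}
The category $\Rep(G)^t$ is closed under direct sums. By the Lie property it is generated by one torsion object, so it is finite. Now apply Theorems \ref{lie}d and \ref{criterion}.
\end{proof}

\subsection{The torsion degree}

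\begin{thm}\label{omega}
Every compact quantum group has torsion degree at most $\omega$.
\end{thm}

\begin{proof}
The $G_\alpha$-fixed vectors of $u$ form its largest subrepresentation in $\N_\alpha$. Since $\N_\omega=\bigcup_n\N_n$, Frobenius reciprocity gives
$$(u\res_{G_\omega},u'\res_{G_\omega})=\bigcup_n(u\res_{G_n},u'\res_{G_n}),\qquad u,u'\in\Rep(G).$$
Let $t_1$ be an irreducible torsion representation of $G_\omega$, and let $t_1,\dots,t_k$ be the irreducibles of the category it generates. Realize $t_i$ by a projection $E_i$ on the space of an irreducible $u_i$ of $G$. Choose partial isometries that decompose each $t_it_j$ into copies of the $t_l$.

These finitely many operators are intertwiners for $G_n$, for some $n<\omega$. So the $E_i$ define irreducibles of $G_n$ with the same fusion rules as the $t_i$. These irreducibles are torsion. Hence $u_1\in\N_{n+1}\subset\N_\omega$, and $t_1$ is trivial.
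\end{proof}

The value $\omega$ is attained \cite[Example 5.16]{CDPR}.

\section{Examples}

If $\alpha$ is an involutive automorphism of a Hopf $^*$-algebra $\Q_N$, the semidirect product $N\rtimes\mathrm C_2$ has algebra $\Q_N\otimes C(\mathrm C_2)$ and coproduct
$$\Delta(x\delta_k)=\sum_{i+j=k}x_1\delta_i\otimes\alpha^i(x_2)\delta_j,\qquad i,j,k\in\mathbb Z/2.$$

\begin{ex}\label{main-ex}
Let $N$ be the dual of $\mathrm D_\infty=\langle a,b\mid a^2=b^2=1\rangle$, and let $\alpha$ exchange $a$ and $b$. Then $G=N\rtimes\mathrm C_2$ is the quantum group $H_2^+\simeq O_{-1}(2)$ of \cite{BBC}, whose subgroups are listed in \cite{BB}. Its irreducibles are $\iota$, $\chi=\delta_0-\delta_1$ and
$$u_k=\begin{pmatrix}w_k\delta_0&w_k\delta_1\\ \alpha(w_k)\delta_1&\alpha(w_k)\delta_0\end{pmatrix},\qquad k\geq1,$$
where $w_k=aba\cdots$ has length $k$. Multiplying characters gives
$$\chi u_k\simeq u_k,\qquad u_ju_k\simeq u_{j+k}\oplus u_{|j-k|}\quad(j\neq k),\qquad u_k^2\simeq u_{2k}\oplus\iota\oplus\chi.$$
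These are the fusion rules of $O(2)$, so $G$ is of Lie type. The irreducible torsion representations are $\iota$ and $\chi$, and $\Rep(G)^t=\Rep(N\backslash G)$ is commutative, finite and normal. The element $\chi$ is even central in $\Q_G$.

On a connected subgroup, $\chi$ restricts to $1$, so the subgroup lies in $N$. The torsion representations $a$ and $b$ of $N$ then restrict to $1$ as well. Hence $\go$ is trivial, $\go\backslash G=G$ is infinite, and the torsion degree is $2$. This contradicts \cite[Theorems 5.25 and 6.17]{CDPR}. Here $\gw=G_1=N$, and $a$ and $b$ do not commute, as Theorem \ref{criterion} requires.
\end{ex}

\begin{rem}
The proof of \cite[Theorem 5.25]{CDPR} takes the spectrum of a tensor product of induced bimodules to contain the tensor products of the spectra. But this product is taken over $\Q_{G_1\backslash G}$. In the example, the bimodule induced from $a$ has spectrum $\{u_1\}$. Its square is $C(\mathrm C_2)$, which does not contain $u_2$.
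\end{rem}

Let $s\in\SO(3)$ be a rotation of order two. Let $\theta$ be conjugation by $s$, acting on the algebra $\Pol(\SO(3))$ of representative functions.

\begin{ex}\label{nonnormal-ex}
Let $\Q_N=\Pol(\SO(3))\rtimes\mathrm D_\infty$, where both $a$ and $b$ act by $\theta$. Let $\alpha$ exchange $a$ and $b$ and fix $\Pol(\SO(3))$, and put $G=N\rtimes\mathrm C_2$. The irreducible characters of $G$ are the products of those of $\SO(3)$ and those of $H_2^+$. These two families commute, because $\theta$ fixes class functions. So $G$ has the fusion rules of $\SO(3)\times O(2)$. Again $\Rep(G)^t=\Rep(N\backslash G)$, and the hypotheses of \cite[Theorem 6.17]{CDPR} hold.

On a connected subgroup, $\chi$, $a$ and $b$ restrict to $1$. So the subgroup lies in the centralizer $O(2)$ of $s$, and $\go=\SO(2)$. The three-dimensional representation of $\SO(3)$ is non-trivial on $\SO(2)$ but has a fixed vector. Hence $\go$ is not normal.
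\end{ex}

\begin{ex}\label{twist-ex}
Let $\tau\in S_3$ be a transposition. Let $G$ be the twist of $\SO(3)\times S_3$ by the non-trivial $2$-cocycle on the dual of $\langle s\rangle\times\langle\tau\rangle$. The coalgebra and the fusion rules are unchanged, so $G$ is of Lie type. The product is determined by
$$yx=(-1)^{ik+jl}xy,\qquad x\in\Pol(\SO(3)),\quad y\in C(S_3).$$
Here $(i,j)$ are the parities of $x$ under left and right translation by $s$, and $(k,l)$ are those of $y$ under $\tau$.

Restriction from $S_3$ to $\langle\tau\rangle$ defines a subgroup $K$ with $\Q_K=\Pol(\SO(3))\rtimes_\theta\mathrm C_2$. Since $\Pol(\SO(3))$ is a domain and $\theta\neq\id$, the centre of $\Q_K$ lies in $\Pol(\SO(3))$. So $K$ is weakly connected. Moreover, $\Q_{K\backslash G}=C(\langle\tau\rangle\backslash S_3)$ has dimension three and is not a Hopf subalgebra. Thus $\gw=K$ is not normal.
\end{ex}

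\end{document}
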